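\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\us}{\underline{\sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{Overlapping FEM--BEM coupling for time-domain wave propagation: an instability theorem and an energy-conserving algorithm}
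\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study couplings of finite elements (FEM) with an overlapping boundary element (BEM) representation of the exterior field, for transient acoustic waves in an unbounded medium with bounded measurable coefficients. Time is discretized by convolution quadrature. We first prove that the scheme of Dom\'inguez and Ganesh, with Galerkin boundary elements, converges for smooth data without a CFL condition. We then show that neither this scheme nor any other consistent coupling of undamped finite elements to a delayed exterior formula is stable for all media: on every fine mesh, some wave speed produces an exponentially growing mode.

We overcome this obstruction by a coupling in which a smooth rotation across the overlap exchanges the finite element field with a free-space field. It uses only point values of a smooth kernel. It satisfies the energy inequality of the wave equation, with constant one, for every mesh, positive quadrature rule, time step, final time and medium. Its error, quadrature included, is quasi-optimal up to a remainder of arbitrarily high order, with constants explicit in the Laplace parameter. Every order of convergence is retained with an overlap of width $O(h)$ and an almost boundary-sized number of points. GMRES converges for the coupled equation at every frequency, at a rate determined by the product of the damping and the overlap width.
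\end{abstract}

\section{Introduction}
A finite element simulation of waves in an unbounded medium needs a condition that accounts for the exterior. Integral representations provide exact conditions on domains of any shape, and they have been used in two ways. In a non-overlapping coupling, boundary integral equations are posed on the boundary $\Sigma$ of the finite element domain. The symmetric couplings of this kind have an energy structure \cite{AJRT}, and are stable and convergent \cite{BLS,HaSa}. The theory assumes that singular Galerkin integrals are evaluated exactly. Errors in the matrices are treated as perturbations, which must be small in terms of the step sizes and the final time; see \cite{BaSa}.

In an overlapping coupling, the field is read on a surface $\Gamma$ inside the finite element domain and propagated to $\Sigma$ by a potential. The transfer has a smooth kernel, and the discretizations need not conform. For time-harmonic problems see \cite{JaLe,DGS}. In the time domain the idea is due to Ting and Miksis \cite{TiMi}, who used Kirchhoff's formula. Givoli and Cohen \cite{GiCo} found that this condition develops a long-time instability with a nondissipative interior scheme, and examined the effect in one dimension. Recently Dom\'inguez and Ganesh \cite{DG} combined an overlapping FEM--BEM coupling with convolution quadrature (CQ). They analyzed the time discretization. They left open the spatial error analysis, higher order in time, variable density, and the convergence of GMRES at weakly damped high frequencies.

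In this article we ask whether an overlapping coupling can be as stable as the wave equation itself. For the existing couplings the answer is negative. The scheme of \cite{DG} does converge for sufficiently smooth data (Theorem~\ref{th:conv}). However, waves take a positive time to travel from $\Gamma$ to $\Sigma$, and we prove that this delay alone forces growing modes for some wave speed (Theorem~\ref{th:unstable}). The result holds in any geometry, for any polynomial degree, and however accurate the exterior solver is.

Our main result is that the answer becomes positive for a different overlapping coupling. The algorithm keeps the structure of \cite{DG}: a Dirichlet FEM solve, an exterior potential, and a second kind equation linking them. It has the following properties.
\begin{enumerate}
\item It is energy stable for all times, with no condition on the mesh, the time step or the accuracy of the quadrature (Theorem~\ref{th:stab}). No singular integral occurs.
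\item It is quasi-optimal up to a remainder of arbitrarily high order, for discontinuous wave speed and density, with constants polynomial in the final time (Theorem~\ref{th:error}). In $\R^m$, an overlap of width $O(h)$ with $O(h^{1-m-\epsilon})$ points preserves the full order, for any $\epsilon>0$ (Corollary~\ref{cor:thin}).
\item The convergence rate of GMRES is independent of $\Im s$, of the mesh and of the medium, for all $\Re s>0$ (Theorem~\ref{th:gmres}).
\end{enumerate}
We know of no earlier time-domain FEM--BEM coupling of arbitrary order whose stability is unconditional once the quadrature is included.

Several ingredients are classical. The rotation underlies the IMS localization formula for Schr\"odinger operators \cite[Sect.~3.1]{CFKS}. Sharing the energy between overlapping models is the principle of the Arlequin method \cite{BDR} and of the overset formulations in \cite{KNG}. Smooth cut-offs generate free-space sources in the lacunae-based boundary conditions of \cite{RTT}. Viewing a discrete potential as the solution of a variational problem in all of $\R^m$ comes from \cite{LaSa}, and potentials of Gaussians are used in Ewald summation and in \cite{MaSc}.

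Section~\ref{sec:model} fixes the model and the time discretization. Section~\ref{sec:space} describes the couplings and states the results, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:example} gives an explicit example of the instability, and Section~\ref{sec:concl} concludes.

\section{A model problem and its time discretization}\label{sec:model}
\subsection{Transient wave problem}
Let $\Omega\subset\R^m$, $m=2,3$, be bounded and open. The function $\rho=c^{-2}$ and the real symmetric matrix field $A$ are measurable, bounded and uniformly positive, with $\rho=1$ and $A=I$ outside $\Omega$. For $f(t)\in L^2(\Omega)$ we consider
\begin{equation}\label{eq:wave}
\rho\,\ddot u-\dv(A\nabla u)=\rho f\quad\text{in }\R^m,\qquad u(0)=\dot u(0)=0.
\end{equation}
The model of \cite{DG} is the case $A=I$. Functions of time are causal, that is, zero for $t<0$, and functions given on a subset of $\R^m$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^m)$, with a subscript for other sets, and put
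\[
\|U\|_\rho^2=(\rho U,U),\qquad \|\bp\|_A^2=(A\bp,\bp),\qquad
\|U\|_s^2=|s|^2\|U\|_\rho^2+\|\nabla U\|_A^2 .
\]
Throughout, $s\in\C_+=\{\Re s>0\}$, $\sigma=\Re s$ and $\us=\min\{1,\sigma\}$. The Laplace transform $U=\K(s)F\in H^1(\R^m)$ of $u$ solves
\begin{equation}\label{eq:helm}
s^2(\rho U,\varphi)+(A\nabla U,\nabla\varphi)=(\rho F,\varphi)\qquad\forall\varphi\in H^1(\R^m).
\end{equation}
Taking $\varphi=sU$ and real parts gives $\|U\|_s\le\sigma^{-1}\|F\|_\rho$. The fundamental solution of $s^2-\Delta$ is denoted by $\Phi_s$.

\subsection{Convolution quadrature}
Let $\delta(z)$ be one of
\[
1-z,\qquad \tfrac32-2z+\tfrac12z^2,\qquad \frac{2(1-z)}{1+z}.
\]
These generate BDF1, of order $q=1$, and BDF2 and the trapezoidal rule, of order $q=2$. For a time step $\kappa$ put $s^\kappa=\delta(e^{-\kappa s})/\kappa$ and $\K(\delta(z)/\kappa)=\sum_j\mathrm W_jz^j$. The CQ approximation \cite{Lu} is
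\begin{equation}\label{eq:cq}
\K(\partial_t^\kappa)f(t)=\sum_{j\ge0}\mathrm W_jf(t-j\kappa)
=\frac1{2\pi\ii}\int_{\sigma+\ii\R}e^{st}\K(s^\kappa)F(s)\dd s,
\end{equation}
and likewise for other transfer functions. The three methods satisfy
\begin{equation}\label{eq:symbol}
\begin{gathered}
\Re s^\kappa\ge\tfrac14\min\{\sigma,\kappa^{-1}\},\qquad
|s^\kappa|\le\frac{8}{\kappa\min\{\sigma\kappa,1\}},\\
|s^\kappa-s|\le C\kappa^q|s|^{q+1}\quad\text{if }\kappa|s|\le1 .
\end{gathered}
\end{equation}
The first bound follows from Harnack's inequality for $\Re\delta$, and the others from the formulas for $\delta$.

\section{Overlapping FEM--BEM discretizations in space}\label{sec:space}
The finite element domain is a bounded polygon or polyhedron $\Omega_2\supset\overline\Omega$ with boundary $\Sigma$. All statements of this section are proved in Section~\ref{sec:mainproofs}.

\subsection{Couplings with delay}
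In this subsection $A=I$. Let $S_h\subset H^1(\Omega_2)$ be the Lagrange space of fixed degree on a shape-regular simplicial mesh of size $h$. Let $I_h$ be nodal interpolation and $S_h^0=S_h\cap H_0^1(\Omega_2)$. Let $\Gamma$ bound a smooth domain $\Omega_1$ with $\overline\Omega\subset\Omega_1$ and $\overline\Omega_1\subset\Omega_2$. We denote by $\mathrm{SL}(s)$ and $\mathrm V(s)$ the single layer potential and operator on $\Gamma$, and take a finite-dimensional space $B_h\subset H^{-1/2}(\Gamma)$.

With Galerkin boundary elements, the scheme of \cite{DG} seeks $(U_h,\lambda_h)\in S_h\times B_h$ such that
\begin{equation}\label{eq:DG}
\left|\begin{array}{ll}
s^2(\rho U_h,\varphi)_{\Omega_2}+(\nabla U_h,\nabla\varphi)_{\Omega_2}=(\rho F,\varphi)&\forall\varphi\in S_h^0,\\[2pt]
\langle\mu,\mathrm V(s)\lambda_h-\gamma_\Gamma U_h\rangle_\Gamma=0&\forall\mu\in B_h,\\[2pt]
U_h=\mathrm{SL}(s)\lambda_h&\text{at the nodes on }\Sigma.
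\end{array}\right.
\end{equation}
The exact density is $\lambda=\mathrm V(s)^{-1}\gamma_\Gamma U$. We measure the quality of the spaces by a number $\alpha_h$ such that
\begin{equation}\label{eq:alpha}
\|U-I_hU\|_{H^1(\Omega_2)}+\inf_{\mu\in B_h}\|\lambda-\mu\|_{H^{-1/2}(\Gamma)}\le\alpha_h|s|^k\|F\|_{\mathcal X},\qquad\sigma\ge1,
\end{equation}
for some fixed $k\ge0$ and Banach space $\mathcal X\hookrightarrow L^2(\Omega)$. For example, the $H^2$ bound of \cite[Prop.~4.1]{DG} and elliptic regularity in $\Omega_1$ give $\|U\|_{H^2}+\|\lambda\|_{H^{1/2}(\Gamma)}\le C|s|^2\|F\|$. Hence $\alpha_h=O(h)$ with $\mathcal X=L^2(\Omega)$, for any wave speed and piecewise constant boundary elements of size $h$.

\begin{theorem}\label{th:conv}
There are $M,\kappa_0>0$, independent of $h$ and $B_h$, with the following property. Let $\kappa\le\kappa_0$, $T>0$ and $j>MT+2k+5$, and let $f\in C^j(\R;\mathcal X)$ be causal with compact support. Then the CQ solution $u_h^\kappa$ of \eqref{eq:DG} is well defined, and
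\[
\max_{0\le t\le T}\|u(t)-u_h^\kappa(t)\|_{H^1(\Omega_2)}\le C\,(\alpha_h+\kappa^q),
\]
with $C$ independent of $h$, $B_h$ and $\kappa$.
\end{theorem}

The number of time derivatives required here grows with $T$, so this is not a stability estimate. To discuss stability, let $\mathsf M_\rho$ and $\mathsf S$ be the mass and stiffness matrices of $S_h^0$, and let $\mathsf f$ be the load vector. A \emph{delayed coupling} is a scheme of the form
\begin{equation}\label{eq:delay}
\big(s^2\mathsf M_\rho+\mathsf S+\mathsf T(s)\big)\mathsf u=\mathsf f,
\end{equation}
where $\mathsf T$ is analytic in $\C_+$, does not depend on $\rho|_\Omega$, and satisfies $\mathsf T(\sigma)=O(\sigma^{-n})$ for every $n$ as $\sigma\to+\infty$ along the real axis. No uniformity in $h$ is assumed. We call a family of such schemes \emph{consistent} if, for $\rho\equiv1$ and one real $s_0>0$, its solution operators converge to $\K(s_0)$ in the operator norm of $L^2(\Omega)$ as $h\to0$.

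If no cell meets both $\Gamma$ and $\Sigma$, eliminating $\lambda_h$ and the nodal values on $\Sigma$ puts \eqref{eq:DG} in the form \eqref{eq:delay}. Indeed, the Galerkin matrix of $\mathrm V(s)$ is invertible in $\C_+$, its inverse is polynomially bounded for $\sigma\ge1$, and $\Phi_\sigma$ is exponentially small between $\Gamma$ and $\Sigma$. Estimate \eqref{eq:logqo} below shows that this scheme is consistent if $\alpha_h\to0$ for $\mathcal X=L^2(\Omega)$. The Ting--Miksis condition, with any quadrature on $\Gamma$, is also a delayed coupling.

\begin{theorem}\label{th:unstable}
Consider a consistent family of delayed couplings, and a ball $\Omega'$ with $\overline{\Omega'}\subset\Omega$. For every sufficiently small $h$ there is a wave speed, constant on $\Omega'$ and on $\Omega\setminus\Omega'$, for which the matrix in \eqref{eq:delay} is singular at some $s\in\C_+$.
\end{theorem}

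\begin{remark}
A null vector gives a solution of the homogeneous scheme that grows like $e^{st}$. The equation $\delta(z)=\kappa s$ has a root with $|z|<1$ for every $\kappa$ in the case of the trapezoidal rule, and for all small $\kappa$ in the case of BDF1 and BDF2. The fully discrete scheme therefore inherits the instability. The wave speed in the theorem depends on the mesh, and we obtain no bound on its contrast or on the growth rate. In the one-dimensional example of Section~\ref{sec:example}, $c\equiv1$ and the rate is bounded below independently of $h$.
\end{remark}

\subsection{An energy-conserving coupling algorithm}
We return to general $A$. By Theorem~\ref{th:unstable}, undamped finite elements cannot be coupled only through a delay. We let the two fields interact throughout the overlap instead.

Choose $\theta\in C^\infty(\R^m;[0,\pi/2])$ with $\theta=0$ on $\Omega$ and $\theta=\pi/2$ outside $\Omega_2$, and put $\bb=\nabla\theta$. For pairs $X=(v,w)$ and $Y=(\varphi,z)$ in $\mathbb V=H_0^1(\Omega_2)\times H^1(\R^m)$ define
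\begin{align*}
\langle X,Y\rangle&=(\rho v,\varphi)+(w,z),\qquad |X|^2=\langle X,X\rangle,\\
\fa(X,Y)&=\big(A(\nabla v+\bb w),\nabla\varphi+\bb z\big)+(\nabla w-\bb v,\nabla z-\bb\varphi).
\end{align*}
Consider the rotated fields
\[
\mathcal RX=v\cos\theta+w\sin\theta,\qquad \mathcal R'X=-v\sin\theta+w\cos\theta .
\]
The same rotation takes $(\nabla v+\bb w,\nabla w-\bb v)$ to $(\nabla\mathcal RX,\nabla\mathcal R'X)$. Since $\theta=0$ where the medium is heterogeneous,
\begin{equation}\label{eq:rot}
\begin{aligned}
\langle X,Y\rangle&=(\rho\mathcal RX,\mathcal RY)+(\mathcal R'X,\mathcal R'Y),\\
\fa(X,Y)&=(A\nabla\mathcal RX,\nabla\mathcal RY)+(\nabla\mathcal R'X,\nabla\mathcal R'Y).
\end{aligned}
\end{equation}
For $U=\K(s)F$, the pair $X=(U\cos\theta,U\sin\theta)$ has $\mathcal RX=U$ and $\mathcal R'X=0$. It therefore solves
\begin{equation}\label{eq:pair}
s^2\langle X,Y\rangle+\fa(X,Y)=(\rho F,\varphi)\qquad\forall Y=(\varphi,z)\in\mathbb V.
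\end{equation}
This reformulation is exact. The field $v$ solves a Dirichlet problem in $\Omega_2$, and $w$ solves a homogeneous-medium problem in $\R^m$ with sources in the support of $\bb$.

To discretize \eqref{eq:pair}, partition $\Omega_2$ into simplices. The \emph{overlap} $L$ is the union of the cells on which $\bb\not\equiv0$, and we assume $L\cap\Omega=\emptyset$. Let $V_h\subset H_0^1(\Omega_2)$ be spanned by finitely many real functions that are polynomials on each cell of $L$. On these cells choose quadrature rules with interior nodes $\bx_j$ and weights $\omega_j>0$, and write
\[
[g,g']=\sum_j\omega_j\,g(\bx_j)\cdot\overline{g'(\bx_j)},\qquad
(\bp,\bp')_h=(A\bp,\bp')_{\Omega_2\setminus L}+[\bp,\bp'].
\]
For $a>0$ and an integer $N\ge1$, let $\Psi w=\psi*w$ be the Fourier multiplier with symbol
\[
1-\big(1-e^{-a^2|\xi|^2}\big)^N .
\]
Thus $\psi$ is a linear combination of $N$ Gaussians. The discrete counterpart of $\Psi$ is
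\[
\Psi_hg=\sum_j\omega_j\,g(\bx_j)\,\psi(\cdot-\bx_j),\qquad\text{so that}\quad(\Psi_hg,z)=[g,\Psi z].
\]
On $\mathbb V_h=V_h\times H^1(\R^m)$ define
\begin{equation}\label{eq:ah}
\fa_h(X,Y)=(\nabla v+\bb\Psi w,\nabla\varphi+\bb\Psi z)_h+\big(\nabla w-\Psi_h(\bb v),\nabla z-\Psi_h(\bb\varphi)\big).
\end{equation}
The scheme is
\begin{equation}\label{eq:scheme}
X_h=\K_h(s)F\in\mathbb V_h,\qquad s^2\langle X_h,Y\rangle+\fa_h(X_h,Y)=(\rho F,\varphi)\quad\forall Y\in\mathbb V_h,
\end{equation}
and the approximations of $U$ and $u$ are now $U_h=\mathcal RX_h$ and $u_h^\kappa=\mathcal R\K_h(\partial_t^\kappa)f$. All approximations in \eqref{eq:ah} are made inside the squares, so $\fa_h$ is Hermitian and nonnegative however inaccurate they are.

Although $w$ ranges over $H^1(\R^m)$, problem \eqref{eq:scheme} reduces to a finite system. At the nodes where $\bb\ne0$ put $\bn=\bb/|\bb|$. Let $\mathbb G$ be the space of pairs $g=(g_1,g_2)$ of scalar functions on these nodes, with inner product
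\[
(g,g')_{\mathbb G}=[|\bb|g_1,g_1']+[|\bb|g_2,g_2'].
\]
\emph{Interior problem.} Given $F$ and $y\in\mathbb G$, find $v\in V_h$ such that, with $\bp=\nabla v+s^{-1}\bb y_1$,
\begin{equation}\label{eq:int}
s^2(\rho v,\varphi)+(\bp,\nabla\varphi)_h=(\rho F,\varphi)+[|\bb|y_2,\varphi]\qquad\forall\varphi\in V_h .
\end{equation}
The output is linear in $(F,y)$, and we write it as $(\bn\cdot\bp,sv)=g_F+\K_{\rm I}(s)y$.

\noindent\emph{Exterior problem.} Given $g\in\mathbb G$, set
\begin{equation}\label{eq:ext}
w=-\Phi_s*\big(\Psi_h(|\bb|g_1)+s^{-1}\dv\Psi_h(\bb g_2)\big),\qquad\bq=\nabla w-s^{-1}\Psi_h(\bb g_2),
\end{equation}
and $\K_{\rm E}(s)g=(s\Psi w,\bn\cdot\Psi\bq)$. The weak form of \eqref{eq:ext} is
\begin{equation}\label{eq:extweak}
s^2(w,z)+(\bq,\nabla z)=-[|\bb|g_1,\Psi z]\qquad\forall z\in H^1(\R^m).
\end{equation}
Testing \eqref{eq:scheme} with $(\varphi,0)$ and $(0,z)$ gives exactly \eqref{eq:int} and \eqref{eq:extweak}, each with the output of the other as its input. Hence the following algorithm solves \eqref{eq:scheme}.

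\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1} (energy-conserving evaluation of $\K_h(s)F$)
\smallskip\hrule\medskip
\noindent\textbf{Input:} $s\in\C_+$, $F\in L^2(\Omega)$.\qquad\textbf{Output:} $U_h$ in $\R^m$.
\begin{enumerate}
\item \textbf{Interior solve:} compute $g_F$ from \eqref{eq:int} with $y=0$.
\item \textbf{Coupling:} apply GMRES in $\mathbb G$ to
\begin{equation}\label{eq:second}
g-\K_{\rm I}(s)\K_{\rm E}(s)g=g_F .
\end{equation}
\item \textbf{Assemble:} take $w$ from \eqref{eq:ext} and $v$ from \eqref{eq:int} with $y=\K_{\rm E}(s)g$, and set $U_h=v\cos\theta+w\sin\theta$.
\end{enumerate}
\hrule\medskip

If the rules integrate products of gradients exactly, the matrix of \eqref{eq:int} is the usual Galerkin matrix of the Dirichlet problem on $V_h$. The field $w$ is a single plus a double layer potential, spread across the overlap. Applying $\K_{\rm E}(s)$ needs only the values at $\bx_i-\bx_j$ of $\psi*\psi$ and of the derivatives up to order two of the smooth kernel $\psi*\psi*\Phi_s$. This kernel is a combination of the functions $e^{t\Delta}\Phi_s$ with $t\in\{2a^2,\dots,2Na^2\}$. For $m=3$ and $r=|\bx|$,
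\[
e^{t\Delta}\Phi_s(\bx)=\frac{e^{s^2t}}{8\pi r}\Big[e^{-sr}\erfc\Big(s\sqrt t-\frac r{2\sqrt t}\Big)-e^{sr}\erfc\Big(s\sqrt t+\frac r{2\sqrt t}\Big)\Big].
\]
For $m=2$ one integrates this expression over the third coordinate.

\subsection{Analysis of the coupled scheme}
Put $\|X\|_{s,h}^2=|s|^2|X|^2+\fa_h(X,X)$. For real $f$, let $X^n$ and $\dot X^n$ be the values at time $n\kappa$ of the CQ approximations with transfer functions $\K_h(s)$ and $s\K_h(s)$. The discrete energy is
\[
E^n=|\dot X^n|^2+\fa_h(X^n,X^n).
\]

\begin{theorem}\label{th:stab}
For every medium and every choice of $\theta$, $V_h$, nodes, positive weights, $a$ and $N$, the operator $\K_h(s)$ is well defined and analytic in $\C_+$, and
\begin{equation}\label{eq:stab}
\|\K_h(s)F\|_{s,h}\le\sigma^{-1}\|F\|_\rho .
\end{equation}
For each of the three time discretizations, all $\kappa>0$ and all $n\ge0$,
\begin{equation}\label{eq:energy}
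(E^n)^{1/2}\le\kappa\sum_{j=0}^n\|f(j\kappa)\|_\rho .
\end{equation}
For the trapezoidal rule, $E^n=E^{n-1}$ whenever $f(n\kappa)=f((n-1)\kappa)=0$.
\end{theorem}

For accuracy, the Gaussians must resolve $\theta$ and the quadrature must resolve the Gaussians. Let $d\in(0,1]$ measure the width of the overlap, in the sense that
\begin{equation}\label{eq:scale}
|\partial_{\bm\alpha}\theta|\le C_{\bm\alpha}d^{-|\bm\alpha|}\quad\text{for all multi-indices }\bm\alpha.
\end{equation}
We use the following hypothesis.
\begin{itemize}
\item[(H)] The cells of $L$ have diameter at most $\ell$. On them the functions in $V_h$ have degree at most $P$, and the rules are exact for degree $2P+2N$. Moreover $\ell\le c_0a$ and $a\le c_0d$.
\end{itemize}
The resulting consistency error is measured by
\[
\varepsilon=d^{-1}\big((a/d)^N+(\ell/a)^N\big).
\]
For a final time $T\ge1$ we put
\begin{align*}
|f|_j^2&=\int_0^\infty e^{-2t/T}\|\partial_t^jf\|_\rho^2\dd t,\\
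\mathcal E(r)^2&=\int_0^\infty e^{-2t/T}\big(\|\partial_t^3r\|_\rho^2+\|\nabla\partial_t^2r\|_A^2+d^{-2}\|\partial_t^2r\|_L^2\big)\dd t .
\end{align*}
The time derivatives are those of the causal extensions, and the norms in $\mathcal E$ are taken over $\Omega_2$.

\begin{theorem}\label{th:error}
There are $c_0\in(0,\frac12]$ and $C$, depending only on $m$, $N$ and the constants in \eqref{eq:scale}, such that (H) implies the following for every integer $k\in[0,2N]$. For all $s\in\C_+$,
\begin{multline}\label{eq:qo}
\|U-U_h\|_s\le C\,\frac{|s|}\sigma\Big[\inf_{\varphi\in V_h}\big(\|U\cos\theta-\varphi\|_s+d^{-1}\|U\cos\theta-\varphi\|_L\big)\\
+\Big((a|s|)^k+\frac\varepsilon\us\Big)\frac{\|F\|_\rho}\sigma\Big].
\end{multline}
If $1\le T\le\varepsilon^{-1}$ and $\kappa\le T$, then for $0\le t\le T$ and every causal $\varphi:\R\to V_h$,
\begin{multline}\label{eq:timeerr}
\|\nabla(u-u_h^\kappa)(t)\|_A+T^{-1}\|(u-u_h^\kappa)(t)\|_\rho\\
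\le CT^{3/2}\mathcal E(u\cos\theta-\varphi)+CT^{5/2}\big(\kappa^q|f|_{q+2}+a^k|f|_{k+2}+\varepsilon T|f|_2\big).
\end{multline}
\end{theorem}

The errors are measured in all of $\R^m$. The constant does not depend on the medium, on $P$ or on the shape of the cells. For a fixed overlap one may take $V_h=S_h^0$ of degree $p$, $\ell=h$, $a=h^{1/2}$ and $k=N=2p$. For small $h$, the last two terms in \eqref{eq:timeerr} are then $O(h^p)$. The overlap can also shrink with the mesh.

\begin{corollary}\label{cor:thin}
Let $S_h$ have degree $p$ on shape-regular meshes of size $h\le1$ that are quasi-uniform near $\Sigma$, with $2h\le\operatorname{dist}(\Omega,\Sigma)$. For every $\epsilon\in(0,1)$ the scheme can be set up with $L$ inside the $2h$-neighborhood of $\Sigma$, with $\dim V_h\le\dim S_h$ and with $O(h^{1-m-\epsilon})$ nodes, so that the following holds. For $1\le T\le h^{-p}$, $\kappa\le T$ and every causal $u_I:\R\to S_h$, the left side of \eqref{eq:timeerr} is at most
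\[
CT^{3/2}\mathcal E(u-u_I)+CT^{7/2}\big(\kappa^q|f|_{q+2}+h^p|f|_{p+2}+h^p|f|_2\big).
\]
Here $d=h$ in $\mathcal E$, and $C$ is independent of $h$, $\kappa$, $T$ and the medium.
\end{corollary}

In particular, $u_I=I_hu$ gives the order $h^p+\kappa^q$ whenever $\partial_t^2u$ and $\partial_t^3u$ are bounded in the cellwise $H^{p+1}$ norm.

We turn to the coupled equation. Let $\beta\ge\|\bb\|_{L^\infty}$ be the smallest number such that
\[
[|\bb|v,v]\le\beta\|v\|_\rho^2\quad\forall v\in V_h,\qquad[|\bb|\Psi z,\Psi z]\le\beta\|z\|^2\quad\forall z\in L^2(\R^m).
\]

\begin{theorem}\label{th:gmres}
Let $s\in\C_+$, $\mu=\sigma/\beta$ and $\varrho=\tanh^2(\pi/(4\mu))<1$. In the operator norm of $\mathbb G$,
\[
\|\K_{\rm I}(s)\K_{\rm E}(s)\|\le\mu^{-2},\qquad\|(I-\K_{\rm I}(s)\K_{\rm E}(s))^{-1}\|\le1+\frac1{2\mu}.
\]
The GMRES residuals for \eqref{eq:second} satisfy
\[
\|r_n\|_{\mathbb G}\le\min\Big\{\mu^{-2n},\ \frac{15(1+\mu^{-2})}{(1-\varrho)^3}(n+1)^2\varrho^n\Big\}\|r_0\|_{\mathbb G}.
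\]
Under (H) we have $\beta\le C/d$, so that $\mu\ge\sigma d/C$.
\end{theorem}

\begin{remark}
The all-steps-at-once algorithm of \cite{BaSa,DG} uses frequencies whose real parts are bounded below independently of $\kappa$. For fixed $d$ and $T$, the iteration count is thus bounded uniformly over all these frequencies, all meshes and all media. For $d=h$ this bound degenerates. One can then march in time, solving only at $s=\delta(0)/\kappa$, and the count is again uniform if $\kappa=O(h)$.
\end{remark}

\begin{remark}
Higher order in time also follows from \eqref{eq:stab}. For a transfer function that is analytic and bounded in a half-plane $\Re s\ge\sigma_0>0$, CQ based on the $n$-stage Radau IIA method converges with order $\min\{2n-1,n+1\}$ for smooth causal data. The constant depends on the transfer function only through its bound \cite{BLM}. For fixed $T$, this applies to $\K_h$ in the norm $\|\cdot\|_{1/T,h}$, uniformly in the spatial discretization, and replaces \eqref{eq:timepart} in the proof of \eqref{eq:timeerr}.
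\end{remark}

\section{Operator estimates and proofs of the main results}\label{sec:proofs}
\subsection{Preliminaries}
Theorem~\ref{th:unstable} rests on a rigidity property of functions with positive real part. It is a case of the Hamburger--Nevanlinna theorem \cite[Ch.~3]{Akh}, and we include the proof.

\begin{proposition}\label{prop:rigid}
Let $\phi$ be analytic in $\C_+$ with $\Re\phi\ge0$. Let the series $\phi_0(s)=s\sum_{j\ge0}c_js^{-2j}$ have real coefficients and converge for large $|s|$. If $\phi(\sigma)-\phi_0(\sigma)=O(\sigma^{-n})$ for every $n$ as $\sigma\to+\infty$, then $\phi(\sigma)=\phi_0(\sigma)$ for all large $\sigma$.
\end{proposition}
\begin{proof}
By the Herglotz representation, $\Re\phi(s)$ is the sum of $\alpha\sigma$, with $\alpha\ge0$, and the Poisson integral of a positive measure $\nu$. On the real axis,
\[
\frac{\Re\phi(\sigma)}\sigma=\alpha+\int_\R\frac{\dd\nu(\omega)}{\sigma^2+\omega^2}.
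\]
Letting $\sigma\to\infty$ identifies $\alpha$ with the leading coefficient of $\phi_0$. Now insert
\[
\frac1{\sigma^2+\omega^2}=\sum_{j<n}\frac{(-\omega^2)^j}{\sigma^{2j+2}}+\frac{(-\omega^2)^n}{\sigma^{2n+2}}\,\frac{\sigma^2}{\sigma^2+\omega^2}.
\]
Induction and monotone convergence give $\int\omega^{2n}\dd\nu=(-1)^nc_{n+1}$ for all $n\ge0$. These moments grow at most geometrically, so $\nu$ has compact support. Therefore $\phi(s)$ equals $\alpha s+\int(s-\ii\omega)^{-1}\dd\nu(\omega)$ up to an imaginary constant. This function has a convergent Laurent expansion at infinity, which must be $\phi_0$.
\end{proof}

\subsection{Estimates for the mollification and the quadrature}
In this subsection (H) holds, and $C$ depends only on $m$, $N$ and the constants in \eqref{eq:scale}. Let $Z$ be the Fourier multiplier with symbol
\[
\zeta(\xi)=\big(1-e^{-a^2|\xi|^2}\big)^{1/2}\le\min\{1,a|\xi|\},\qquad\text{so that}\quad I-\Psi=Z^{2N}.
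\]
A \emph{cut-off} is a smooth function satisfying bounds of the form \eqref{eq:scale}. Products of cut-offs are cut-offs, and so is $d\,\partial_ig$ if $g$ is one. Examples are $1$, $\cos\theta$, $\sin\theta$ and the components of $d\,\bb$. The constants $C_n$ below also depend on $n$ and on the bounds for the cut-off.

\begin{proposition}\label{prop:moll}
Let $g$ be a cut-off that vanishes on $\Omega$, let $U=\K(s)F$ and put $\eta=a|s|+a/d$. For all $n\ge0$,
\begin{align*}
\|Z^n(gU)\|&\le C_n\min\{1,\eta\}^n\|U\|_\rho,\\
\|Z^n(g\nabla U)\|&\le C_n(|s|+d^{-1})\min\{1,\eta\}^n\|U\|_\rho .
\end{align*}
\end{proposition}
\begin{proof}
Testing \eqref{eq:helm} with $\overline g\varphi$ shows that, in $\R^m$,
\begin{equation}\label{eq:comm}
-\Delta(gU)=-s^2gU-2\dv(U\nabla g)+U\Delta g .
\end{equation}
Put $m_0(g)=\|gU\|$ and $m_n(g)=a\|Z^{n-1}\nabla(gU)\|$ for $n\ge1$. Then $\|Z^n(gU)\|\le m_n(g)$. We claim that $m_n(g)\le C_n\eta^n\|U\|_\rho$.

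This is clear for $n=0$. For $n=1$, test \eqref{eq:comm} with $gU$ and use Young's inequality. For $n\ge2$, multiply the Fourier transform of \eqref{eq:comm} by $a\zeta^{n-1}/|\xi|$ and use $\zeta\le a|\xi|$. This gives
\[
m_n(g)\le a^2|s|^2m_{n-2}(g)+2a\sum_im_{n-1}(\partial_ig)+a^2m_{n-2}(\Delta g),
\]
and the claim follows by induction. Since $g\nabla U=\nabla(gU)-U\nabla g$ and $\eta/a=|s|+d^{-1}$, both estimates hold with $\eta^n$ in place of the minimum. For $\eta>1$ use the case $n=0$ and $\|Z\|\le1$.
\end{proof}

We compare $\fa$ with $\fa_h$ through an intermediate form. For $X=(v,w)\in\mathbb V$ put
\[
DX=(\nabla v+\bb w,\ \nabla w-\bb v),\qquad D_\Psi X=(\nabla v+\bb\Psi w,\ \nabla w-\Psi(\bb v)).
\]
Such pairs of vector fields carry the $L^2$ inner product, weighted by $A$ in the first component. Then $\fa(X,Y)=(DX,DY)$, and we define $\fa_\Psi(X,Y)=(D_\Psi X,D_\Psi Y)$. Note that
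\begin{equation}\label{eq:diff}
(D_\Psi-D)X=\big(-\bb Z^{2N}w,\ Z^{2N}(\bb v)\big).
\end{equation}

\begin{proposition}\label{prop:forms}
For $X\in\mathbb V$,
\begin{equation}\label{eq:DPsi}
\|(D_\Psi-D)X\|\le C\big((a/d)\|DX\|+\varepsilon|X|\big).
\end{equation}
For $X,Y\in\mathbb V_h$, with $\|X\|_*=\|DX\|+d^{-1}|X|$,
\begin{equation}\label{eq:quad}
|\fa_h(X,Y)-\fa_\Psi(X,Y)|\le C(\ell/a)^{2N}\|X\|_*\|Y\|_* .
\end{equation}
Moreover $\beta\le C/d$. If $c_0$ is small enough, then
\begin{equation}\label{eq:equiv}
\|DX\|\le2\fa_h(X,X)^{1/2}+C\varepsilon|X|\qquad\forall X\in\mathbb V_h .
\end{equation}
\end{proposition}
\begin{proof}
Write $DX=(\bp,\bq)$. Let $g,g'$ be cut-offs, with $g=0$ on $\Omega$. Then
\[
\nabla(gv)=g\bp+v\nabla g-g\bb w,\qquad\nabla(g'w)=g'\bq+w\nabla g'+g'\bb v .
\]
On the right, each coefficient of $v$ or $w$ is $d^{-1}$ times a cut-off, and those of $v$ vanish on $\Omega$. Since $\|Z^n\varphi\|\le a\|Z^{n-1}\nabla\varphi\|$ and $a\le d$, induction on $n$ gives
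\[
\|Z^n(gv)\|+\|Z^n(g'w)\|\le C_n\big(a\|DX\|+(a/d)^n|X|\big).
\]
With $n=2N$ and \eqref{eq:diff}, this proves \eqref{eq:DPsi}.

Let $Q_K$ be the rule on a cell $K$ of $L$. Let $\pi_K$ be a polynomial of degree at most $P$ and let $g$ be smooth. The weights are positive and the rule is exact for $|\pi_K|^2$, so $Q_K|\pi_K|\le|K|^{1/2}\|\pi_K\|_K$. Subtracting from $g$ a Taylor polynomial of degree $2N-1$, we find
\begin{equation}\label{eq:cell}
\Big|Q_K(\pi_Kg)-\int_K\pi_Kg\Big|\le C|K|^{1/2}\|\pi_K\|_K\,\ell^{2N}\max_{|\bm\alpha|=2N}\|\partial_{\bm\alpha}g\|_{L^\infty(K)}.
\end{equation}
Define
\[
\psi^\#(\bx)=\max_{|\bm\alpha|\le2N}\ \sup_{|\bx'|\le a}a^{|\bm\alpha|}|\partial_{\bm\alpha}\psi(\bx+\bx')|,\qquad z_K=\inf_K\,(\psi^\#*|z|).
\]
By scaling, $\|\psi^\#\|_{L^1}\le C$. Since $\ell\le a$, we obtain for $|\bm\alpha|\le2N$
\begin{equation}\label{eq:major}
\|\partial_{\bm\alpha}\Psi z\|_{L^\infty(K)}\le a^{-|\bm\alpha|}z_K,\qquad\sum_K|K|z_K^2\le C\|z\|^2 .
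\end{equation}
In particular $[\Psi z,\Psi z]\le C\|z\|^2$. As $[v,v]=\|v\|_L^2$ on $V_h$, it follows that $\beta\le C/d$.

Combine \eqref{eq:cell} and \eqref{eq:major} with Leibniz' rule and sum over $K$. This yields
\begin{align*}
\big|[\nabla v,\bb\Psi z]-(\nabla v,\bb\Psi z)\big|&\le C(\ell/a)^{2N}d^{-1}\|\nabla v\|_L\|z\|,\\
\big|[\bb\Psi w,\bb\Psi z]-(\bb\Psi w,\bb\Psi z)\big|&\le C(\ell/a)^{2N}d^{-2}\|w\|\|z\|,\\
\|\Psi_h(\bb v)-\Psi(\bb v)\|&\le C(\ell/a)^{2N}d^{-1}\|v\|_L .
\end{align*}
The second line uses $\pi_K=1$. The third follows by duality, because the inner product of $\Psi_h(\bb v)-\Psi(\bb v)$ with a vector field $\mathbf z$ is $[\bb v,\Psi\mathbf z]-(\bb v,\Psi\mathbf z)$. The term $[\nabla v,\nabla\varphi]$ is exact, and $\|\nabla v\|_L+\|\nabla w-\Psi(\bb v)\|\le C\|X\|_*$. Expanding \eqref{eq:ah} now gives \eqref{eq:quad}.

Finally, \eqref{eq:DPsi} and \eqref{eq:quad} imply
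\[
\|DX\|\le\fa_h(X,X)^{1/2}+C\big(a/d+(\ell/a)^N\big)\|DX\|+C\varepsilon|X| .
\]
For small $c_0$ the middle term is at most $\frac12\|DX\|$, which proves \eqref{eq:equiv}.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:space}}\label{sec:mainproofs}

\subsubsection*{Proof of Theorem \ref{th:conv}}
Here the constants may depend on the medium and the geometry. For $\sigma\ge1$ we use the bounds
\[
\|\mathrm V(s)\mu\|_{1/2}\le C|s|\,\|\mu\|_{-1/2},\qquad|\langle\mu,\mathrm V(s)\mu\rangle_\Gamma|\ge C^{-1}|s|^{-2}\|\mu\|_{-1/2}^2,
\]
in the norms of $H^{\pm1/2}(\Gamma)$ and with a sesquilinear pairing \cite{BH,LaSa}. Let $(U_h,\lambda_h)$ solve \eqref{eq:DG}. Put $e_U=\|U-U_h\|_{H^1(\Omega_2)}$ and $e_\lambda=\|\lambda-\lambda_h\|_{-1/2}$, and let $e_0$ be the left side of \eqref{eq:alpha}. The second equation of \eqref{eq:DG} gives
\[
e_\lambda\le C|s|^3e_0+C|s|^2e_U .
\]
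Fix a smooth function $\chi_\Sigma$, equal to one near $\Sigma$, whose support is at a distance $d_0>0$ from $\Gamma$. The function $W_h=I_h(\chi_\Sigma\mathrm{SL}(s)(\lambda_h-\lambda))$ has the same boundary values as $U_h-I_hU$. At distances at least $d_0$ from the origin, $\Phi_s$ and its derivatives up to order two are bounded by $C|s|^2e^{-\sigma d_0}$. Since $I_h$ is stable in $W^{1,\infty}$, we get $\|W_h\|_{H^1(\Omega_2)}\le C|s|^2e^{-\sigma d_0}e_\lambda$. Testing the error equation with $s(U_h-I_hU-W_h)\in S_h^0$ then gives
\[
e_U\le C|s|^2e_0+C|s|^4e^{-\sigma d_0}e_\lambda .
\]

Let $\mathcal D(M)=\{s:\sigma\ge M\log(2+|\Im s|)\}$. The supremum of $\sigma^{-1}\log(2+|s|)$ over $\mathcal D(M)$ tends to zero as $M\to\infty$. For $M_1$ large, $|s|^6e^{-\sigma d_0}$ is therefore so small on $\mathcal D(M_1)$ that the two inequalities combine to
\begin{equation}\label{eq:logqo}
e_U\le C|s|^2e_0\le C\alpha_h|s|^{k+2}\|F\|_{\mathcal X},\qquad s\in\mathcal D(M_1).
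\end{equation}
The case $F=0$ shows that the square system \eqref{eq:DG} is invertible there.

By \eqref{eq:symbol}, $|s^\kappa|\le C|s|^2$ for $\sigma\ge1$ and $\kappa\le1$. If $\sigma\kappa\ge1$, then $\Re s^\kappa\ge1/(4\kappa)$ and $|s^\kappa|\le8/\kappa$. In this case $s^\kappa\in\mathcal D(M_1)$ for $\kappa\le\kappa_0$. Hence the CQ weights exist, and \eqref{eq:cq} holds for the scheme on the line $\sigma=1/\kappa$. If $\sigma\kappa\le1$ and $s\in\mathcal D(M)$ with $M$ large, then $\Re s^\kappa\ge\sigma/4$, and again $s^\kappa\in\mathcal D(M_1)$.

We may therefore move the contour for $u_h^\kappa-\K(\partial_t^\kappa)f$ to $\partial\mathcal D(M)$. On this curve $|e^{st}|\le(2+|s|)^{MT}$ and $\|F(s)\|_{\mathcal X}\le C|s|^{-j}$. By \eqref{eq:logqo} at $s^\kappa$, the integrand is bounded by $C\alpha_h|s|^{MT+2k+4-j}$, which is integrable and also justifies the deformation. The remaining error $\K(\partial_t^\kappa)f-u$ is $O(\kappa^q)$ in $H^1(\R^m)$ for causal $f\in C^{q+3}$, by \cite[Thm.~2.2]{DG}. \qed

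\subsubsection*{Proof of Theorem \ref{th:unstable}}
Let $2h<\operatorname{dist}(\Omega',\partial\Omega)$. Suppose that the matrix in \eqref{eq:delay} is invertible in $\C_+$ for all the wave speeds in the statement. We show that the scheme then has, seen from $\Omega'$, the same spectrum as the scheme with a reflecting wall on $\Sigma$. For small $h$ this contradicts consistency.

\emph{Step 1: a function with positive real part.} Let $\mathsf M_{\rm e}$ and $\mathsf M'$ be the unweighted mass matrices over $\Omega_2\setminus\Omega$ and $\Omega'$. For $t\ge0$ put
\[
\mathsf A_t(s)=s^2(\mathsf M_{\rm e}+t\mathsf M')+\mathsf S+\mathsf T(s).
\]
This is a locally uniform limit of matrices that are invertible in $\C_+$, obtained by letting $\rho\to0$ on $\Omega\setminus\Omega'$ and $\rho\to t$ on $\Omega'$. It is invertible for large real $s$, since $\mathsf S>0$ and $\mathsf T(\sigma)\to0$. By Hurwitz's theorem, it is invertible in all of $\C_+$.

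Write $\mathsf M'=\mathsf B\mathsf B^\top$ with $\mathsf B$ real and of full column rank, and put $\mathsf H(s)=\mathsf B^\top\mathsf A_0(s)^{-1}\mathsf B$. Then
\[
\det(I+ts^2\mathsf H(s))=\det\mathsf A_t(s)/\det\mathsf A_0(s)\ne0\qquad\forall t>0.
\]
So $s^2\mathsf H(s)$ has no eigenvalue in $(-\infty,0)$. With the principal square root, the function
\[
\phi_\tau(s)=\tr\big(\tau I+s^2\mathsf H(s)\big)^{1/2},\qquad\tau>0,
\]
is analytic in $\C_+$ and has positive real part. The same construction with $\mathsf T=0$, where invertibility is automatic, defines $\mathsf H^0$ and $\phi_\tau^0$.

\emph{Step 2: rigidity.} The matrix $\mathsf H^0$ is a real rational function of $s^2$, and for real vectors $\mathsf x$
\[
\mathsf x^\top\mathsf H^0(\sigma)\mathsf x=\max_{\mathsf u}\big(2\mathsf x^\top\mathsf B^\top\mathsf u-\mathsf u^\top(\sigma^2\mathsf M_{\rm e}+\mathsf S)\mathsf u\big).
\]
This expression is nonincreasing in $\sigma$. Every finite element function agrees on $\Omega'$ with one supported in $\Omega$, so the restriction of $\mathsf B^\top$ to $\ker\mathsf M_{\rm e}$ is surjective. Restricting the maximum to this kernel bounds $\mathsf H^0(\sigma)$ below by a fixed positive definite matrix. Thus $\mathsf H^0$ is an analytic function of $s^{-2}$ near $0$, with a positive definite value there. Consequently
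\[
\phi_\tau^0(\sigma)=\sigma\tr\big(\tau\sigma^{-2}I+\mathsf H^0(\sigma)\big)^{1/2}
\]
is, for large $\sigma$, a series of the kind in Proposition~\ref{prop:rigid}.

The delay gives $\mathsf H(\sigma)-\mathsf H^0(\sigma)=O(\sigma^{-n})$ for every $n$. The same holds for $\phi_\tau-\phi_\tau^0$, since the matrix square root is analytic near $\mathsf H^0(\infty)$. By Proposition~\ref{prop:rigid} and analytic continuation, $\phi_\tau(s_0)=\phi_\tau^0(s_0)$ for all $\tau>0$. Expanding at $\tau=\infty$ gives $\tr\mathsf H(s_0)^j=\tr\mathsf H^0(s_0)^j$ for every $j$. Hence $\mathsf H(s_0)$ and $\mathsf H^0(s_0)$ have the same eigenvalues.

\emph{Step 3: consistency.} Let $\lambda_*$ and $\lambda_*^0$ be the maxima of
\[
\frac{\|\varphi\|_{\Omega'}^2}{\|\nabla\varphi\|^2+s_0^2\|\varphi\|_{\R^m\setminus\Omega}^2}
\]
over $H^1(\R^m)$ and over $H_0^1(\Omega_2)$. Both are attained at nonnegative functions. If they were equal, a maximizer vanishing outside $\Omega_2$ would satisfy the Euler--Lagrange equation in $\R^m$, contrary to the strong maximum principle. So $\lambda_*^0<\lambda_*$. The spectral radius of $\mathsf H^0(s_0)$ is the maximum of the same quotient over $S_h^0$, and is at most $\lambda_*^0$.

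Let $R_h$ and $R$ be the discrete and exact solution operators on $L^2(\Omega)$ for $\rho\equiv1$ at $s_0$. The nonzero eigenvalues of $\mathsf H(s_0)$ are those of the compression of $(I-s_0^2R_h)^{-1}R_h$ to $L^2(\Omega')$. We have $R_h\to R$ in norm, and $\|s_0^2R\|<1$ because $\Omega$ is bounded. These compressions therefore converge in norm to that of $(I-s_0^2R)^{-1}R$. The limit is compact and self-adjoint, with largest eigenvalue $\lambda_*$. For small $h$ the spectral radius of $\mathsf H(s_0)$ thus exceeds $\lambda_*^0$, which contradicts Step~2. \qed

\subsubsection*{Proof of Theorem \ref{th:stab}}
The form $\fa_h$ is real, Hermitian and nonnegative. Since $V_h$ is finite-dimensional, $\fa_h$ with domain $\mathbb V_h$ is closed in the Hilbert space $V_h\times L^2(\R^m)$ with norm $|\cdot|$. Hence $\fa_h(X,X)=|\Lambda X|^2$ for a real self-adjoint operator $\Lambda\ge0$. Let $\Pi F$ be the orthogonal projection of $(F,0)$ onto this space. Then $\K_h(s)=(s^2+\Lambda^2)^{-1}\Pi$, which is analytic in $\C_+$. The identity
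\begin{equation}\label{eq:coerc}
\Re\Big(\overline s\,\big(s^2|X|^2+\fa_h(X,X)\big)\Big)=\sigma\|X\|_{s,h}^2
\end{equation}
gives $\|(s^2+\Lambda^2)^{-1}G\|_{s,h}\le\sigma^{-1}|G|$ for every $G$, and in particular \eqref{eq:stab}.

Put $Y^n=\dot X^n+\ii\Lambda X^n$. Since $X^n$ and $\dot X^n$ are real, $E^n=|Y^n|^2$. The transfer function of $Y^n$ is $(s-\ii\Lambda)^{-1}\Pi$. By the spectral theorem, \eqref{eq:energy} follows if the Taylor coefficients of $(\delta(z)-\ii y)^{-1}$ have modulus at most one for all real $y$. For BDF1 they are $(1-\ii y)^{-n-1}$. For the trapezoidal rule and for BDF2 the function is, respectively,
\[
\frac{1+z}{(2-\ii y)-(2+\ii y)z}\qquad\text{and}\qquad\frac2{(z_+-z)(z_--z)},\quad z_\pm=2\pm\sqrt{1+2\ii y}.
\]
The coefficients of the first are bounded by $2/|2-\ii y|\le1$. In the second, $|z_+|\ge3$, and $|z_-|\ge1$ by A-stability. Its coefficients are therefore bounded by $2\sum_{j\ge1}3^{-j}=1$.

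For a trapezoidal step without forcing, $Y^n=(2+\ii\kappa\Lambda)(2-\ii\kappa\Lambda)^{-1}Y^{n-1}$. This operator is unitary. \qed

\subsubsection*{Proof of Theorem \ref{th:error}}
For pairs put $\|X\|_s^2=|s|^2|X|^2+\|DX\|^2$. By \eqref{eq:rot}, $\|\mathcal RX\|_s\le\|X\|_s$. By \eqref{eq:equiv},
\begin{equation}\label{eq:norms}
\|Y\|_s\le C(1+\varepsilon/\us)\|Y\|_{s,h}\qquad\forall Y\in\mathbb V_h .
\end{equation}
If $\varepsilon>\us$, then \eqref{eq:qo} follows from \eqref{eq:norms}, \eqref{eq:stab} and the triangle inequality. We therefore assume $\varepsilon\le\us$. Then \eqref{eq:DPsi} gives $\|D_\Psi Y\|\le C\|Y\|_s$ on $\mathbb V$.

Let $X=(U\cos\theta,U\sin\theta)$, so that $\|X\|_s=\|U\|_s$ and $DX=(\cos\theta\,\nabla U,\sin\theta\,\nabla U)$. For $\varphi\in V_h$ put $\widetilde X=(\varphi,U\sin\theta)\in\mathbb V_h$ and $Y=X_h-\widetilde X$. Equations \eqref{eq:pair} and \eqref{eq:scheme} give
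\begin{multline}\label{eq:strang}
s^2|Y|^2+\fa_h(Y,Y)=\big(s^2\langle X-\widetilde X,Y\rangle+\fa_\Psi(X-\widetilde X,Y)\big)\\
+(\fa_\Psi-\fa_h)(\widetilde X,Y)+(\fa-\fa_\Psi)(X,Y).
\end{multline}
The first term on the right is bounded by $C\|X-\widetilde X\|_s\|Y\|_s$. Since $d\le1$, we have $(\ell/a)^N\|\cdot\|_*\le2(\varepsilon/\us)\|\cdot\|_s$. By \eqref{eq:quad}, the second term is thus bounded by $C(\varepsilon/\us)^2\|\widetilde X\|_s\|Y\|_s$.

For the third term write
\[
(\fa_\Psi-\fa)(X,Y)=\big((D_\Psi-D)X,D_\Psi Y\big)+\big(DX,(D_\Psi-D)Y\big).
\]
Insert \eqref{eq:diff}, and in the last product move the self-adjoint operator $Z^{2N}$ to the left factor. Then $Z^{2N}$ acts only on
\[
U\sin\theta,\qquad\bb\,U\cos\theta,\qquad\cos\theta\,\bb\cdot\nabla U,\qquad\sin\theta\,\nabla U .
\]
Proposition~\ref{prop:moll} applies to each of these. With $\tau=(d|s|)^{-1}$ it yields
\[
|(\fa-\fa_\Psi)(X,Y)|\le C\tau(1+\tau)\min\{1,\eta\}^{2N}\|U\|_s\|Y\|_s .
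\]
If $\tau\le1$, then $\eta\le2a|s|$, and the factor in front of the norms is at most $C(a|s|)^k$. If $\tau>1$, then $\eta\le2a/d$, and this factor is at most $C\tau^2(a/d)^{2N}\le C(\varepsilon/\us)^2$.

Combining these bounds with \eqref{eq:coerc} and \eqref{eq:norms}, we obtain
\[
\|Y\|_s\le C\frac{|s|}\sigma\Big(\|X-\widetilde X\|_s+\big((a|s|)^k+\varepsilon/\us\big)\|U\|_s\Big).
\]
Here $\|X-\widetilde X\|_s^2=\|U\cos\theta-\varphi\|_s^2+\|\bb(U\cos\theta-\varphi)\|^2$ and $\|U\|_s\le\sigma^{-1}\|F\|_\rho$. Since $U-U_h=\mathcal R(X-\widetilde X-Y)$, this proves \eqref{eq:qo}.

For \eqref{eq:timeerr} take $\sigma=1/T$, so that $\Re s^\kappa\ge\sigma/4$ by \eqref{eq:symbol}. Let $X_h'=\K_h(s^\kappa)F$. We claim that
\begin{equation}\label{eq:timepart}
\|X_h'-X_h\|_{\sigma,h}\le C\kappa^q|s|^{q+1}\sigma^{-2}\|F\|_\rho .
\end{equation}
Choose $c_1\in(0,1]$ such that $|s^\kappa-s|\le|s|/2$ for $\kappa|s|\le c_1$. For such $s$ we use
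\[
(s^2+\Lambda^2)(X_h'-X_h)=\big(s^2-(s^\kappa)^2\big)X_h',\qquad|X_h'|\le\frac{8\|F\|_\rho}{\sigma|s|}.
\]
The claim then follows from \eqref{eq:coerc} and \eqref{eq:symbol}. For $\kappa|s|>c_1$ it follows by applying \eqref{eq:stab} to $X_h$ and $X_h'$ separately.

Since $\varepsilon T\le1$, estimate \eqref{eq:norms} at the real point $\sigma$ transfers \eqref{eq:timepart} to the norm $\|\cdot\|_\sigma$. Let $\widehat e(s)=U-\mathcal RX_h'$, the Laplace transform of $u-u_h^\kappa$. Laplace inversion and the Cauchy--Schwarz inequality, with $\int_{\sigma+\ii\R}|s|^{-2}|\mathrm ds|=\pi T$, give for $t\le T$
\[
\|(u-u_h^\kappa)(t)\|_\sigma\le CT^{1/2}\Big(\int_{\sigma+\ii\R}|s|^2\|\widehat e(s)\|_\sigma^2\,|\mathrm ds|\Big)^{1/2}.
\]
Bound $\widehat e$ by \eqref{eq:timepart} and by \eqref{eq:qo}, using the Laplace transform of $\varphi$ in the infimum. Plancherel's theorem then gives \eqref{eq:timeerr}. \qed

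\subsubsection*{Proof of Corollary \ref{cor:thin}}
Define $1-2\theta/\pi$ by mollifying, with radius $h/4$, the indicator function of the set of points of $\Omega_2$ at distance more than $h/2$ from $\Sigma$. Then \eqref{eq:scale} holds with $d=h$. The field $\bb$ is nonzero on $O(h^{1-m})$ cells, all within distance less than $2h$ of $\Sigma$. Put
\[
\nu=\frac\epsilon{2m},\qquad a=c_0h^{1+\nu},\qquad\ell=c_0^2h^{1+2\nu},\qquad N=\Big\lceil\frac{p+1}\nu\Big\rceil .
\]
Then $\varepsilon\le h^p$ and $a\le h$.

Subdivide these cells uniformly, all by the same factor, into $O(h^{-2m\nu})$ simplices each, of diameter at most $\ell$. Let $\chi$ be the Lagrange interpolant of $\cos\theta$ of degree $2N$ on the resulting partition. It is continuous, since $\cos\theta$ is constant on each undivided cell. It vanishes on $\Sigma$, equals $\cos\theta$ outside $L$, and satisfies
\[
\|\chi-\cos\theta\|_{L^\infty}+h\|\nabla(\chi-\cos\theta)\|_{L^\infty}\le C(\ell/h)^{2N}\le Ch^{p+1}.
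\]
Take $V_h=\chi S_h$ and $P=p+2N$. On each cell of $L$ use the affine image of a fixed positive rule of degree $2P+2N$. Then (H) holds, and there are $O(h^{1-m-\epsilon})$ nodes.

Apply \eqref{eq:timeerr} with $k=p$ and $\varphi=\chi u_I$, and write
\[
u\cos\theta-\varphi=\chi(u-u_I)+(\cos\theta-\chi)u .
\]
The gradient of $\chi$ is supported in $L$ and bounded by $C/h$, so $\mathcal E(\chi(u-u_I))\le C\mathcal E(u-u_I)$. On the line $\sigma=1/T$ we have $\|U\|_s\le T\|F\|_\rho$ and $\|U\|_\rho\le T^2\|F\|_\rho$. Hence $\mathcal E((\cos\theta-\chi)u)\le Ch^pT^2|f|_2$, and the result follows. \qed

\subsubsection*{Proof of Theorem \ref{th:gmres}}
The bound on $\beta$ is part of Proposition~\ref{prop:forms}. Test \eqref{eq:int}, for $F=0$, with $\varphi=sv$, and test \eqref{eq:extweak} with $z=sw$. Substituting the definitions of $\bp$ and $\bq$ and taking real parts gives
\begin{align*}
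\Re(\K_{\rm I}y,y)_{\mathbb G}&=\sigma\big(|s|^2\|v\|_\rho^2+(\bp,\bp)_h\big)\ge\mu\|\K_{\rm I}y\|_{\mathbb G}^2,\\
-\Re(\K_{\rm E}g,g)_{\mathbb G}&=\sigma\big(|s|^2\|w\|^2+\|\bq\|^2\big)\ge\mu\|\K_{\rm E}g\|_{\mathbb G}^2 .
\end{align*}
The inequalities follow from the definition of $\beta$. From now on all norms are those of $\mathbb G$. Both operators have norm at most $1/\mu$. So $B=\K_{\rm I}\K_{\rm E}$ satisfies $\|B\|\le\mu^{-2}$, and $\|r_n\|\le\|B^nr_0\|\le\mu^{-2n}\|r_0\|$.

Let $\tau\in\C$ with $|\Im\tau|<\mu$, and suppose $(I-\tau^2B)g=r$. Put $y=-\K_{\rm E}g$ and $g'=\K_{\rm I}(\tau y)$, so that $g=r-\tau g'$. Adding the two inequalities above, we find
\[
2\mu\|y\|\|g'\|\le\Re(g,y)_{\mathbb G}+\Re(\tau y,g')_{\mathbb G}\le\|r\|\|y\|+2|\Im\tau|\,\|y\|\|g'\| .
\]
Since $g'=0$ when $y=0$, it follows that $2(\mu-|\Im\tau|)\|g'\|\le\|r\|$. Therefore $I-\tau^2B$ is invertible in the strip, and
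\begin{equation}\label{eq:strip}
\|(I-\tau^2B)^{-1}\|\le1+\frac{|\tau|}{2(\mu-|\Im\tau|)} .
\end{equation}
The case $\tau=1$ is the stated bound for the inverse.

We now sum the Neumann series after a conformal change of variable, a classical device \cite{NiVa}. The function $\tau(\omega)=(4\mu/\pi)\operatorname{artanh}\omega$ is odd, maps the unit disc onto the strip, and satisfies $\tau(\sqrt\varrho)=1$. Hence
\[
(I-\tau(\omega)^2B)^{-1}=\sum_{j\ge0}p_j(B)\,\omega^{2j},\qquad|\omega|<1,
\]
where $p_j$ is a polynomial of degree at most $j$ and $p_0=1$. On the circle $|\omega|=t$,
\[
|\tau|\le\frac{4\mu}\pi\,\frac t{1-t},\qquad\mu-|\Im\tau|\ge\frac{4\mu}\pi\Big(\frac\pi4-\arctan t\Big)\ge\frac{4\mu}\pi\,\frac{1-t}2 .
\]
The right side of \eqref{eq:strip} is thus at most $(1-t)^{-2}$ there. Cauchy's estimate with $t=j/(j+1)$ gives $\|p_j(B)\|\le e^2(j+1)^2$.

The vector $\sum_{j<n}\varrho^jp_j(B)r_0$ lies in the $n$th Krylov space. By the minimal residual property,
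\[
\frac{\|r_n\|}{\|r_0\|}\le\|I-B\|\sum_{j\ge n}e^2(j+1)^2\varrho^j\le(1+\mu^{-2})\,\frac{2e^2(n+1)^2\varrho^n}{(1-\varrho)^3}.
\]
Since $2e^2<15$, the proof is complete. \qed

\section{An explicit example}\label{sec:example}
The following one-dimensional computation shows that delayed couplings can be unstable in a homogeneous medium, at a rate that does not vanish under refinement. It is a finite element counterpart of the model problem in \cite{GiCo}.

Take $c\equiv1$, $\Omega_2=(-2,2)$, $\Gamma=\{\pm1\}$, and linear elements on the uniform mesh with $h=1/n$. The exterior problem is solved exactly, so the coupling reads $U_h(\pm2)=e^{-s}U_h(\pm1)$.

\begin{proposition}
For every sufficiently large $n$, this scheme has a nonzero solution with $F=0$ and $\Re s>1/4$.
\end{proposition}
\begin{proof}
The nodal values $\cos(j\vartheta)$ satisfy the interior equations if $s=\ii n\,\omega(\vartheta)$, where
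\[
\omega(\vartheta)=\Big(\frac{6(1-\cos\vartheta)}{2+\cos\vartheta}\Big)^{1/2}=\vartheta+\frac{\vartheta^3}{24}+\cdots .
\]
The coupling condition is $\cos(2n\vartheta)=e^{-s}\cos(n\vartheta)$. Fix a small $\vartheta_*>0$ for which $v_*=\omega'(\vartheta_*)$ is irrational and lies in $(1,1.1)$. Put $\vartheta_k=(\pi/4+2\pi k)/n$ and $\vartheta=\vartheta_k-\ii z/n$. If $\vartheta_k\to\vartheta_*$ as $n\to\infty$, then $s=\ii n\omega(\vartheta_k)+v_*z+o(1)$, locally uniformly in $z$. The condition becomes
\[
G(z):=\frac{\ii\,e^{v_*z}\sinh2z}{\cos(\pi/4-\ii z)}=e^{-\ii n\omega(\vartheta_k)}+o(1).
\]
For $x>0$ we have $|G(x)|=e^{v_*x}\sinh(2x)\,(2/\cosh2x)^{1/2}$. This is less than one at $x=1/4$ and tends to infinity. So $|G(x_*)|=1$ for some $x_*>1/4$.

As $k$ runs through any fixed number of consecutive integers nearest to $n\vartheta_*/(2\pi)$, the phases $n\omega(\vartheta_k)$ advance in steps $2\pi v_*+o(1)$. Since $v_*$ is irrational, we can choose $k=k(n)$ with $\vartheta_k\to\vartheta_*$ and $e^{-\ii n\omega(\vartheta_k)}\to G(x_*)$. Hurwitz's theorem gives roots $z_n\to x_*$, and for these $\Re s\to v_*x_*>1/4$.
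\end{proof}

\section{Conclusions}\label{sec:concl}
The separation between $\Gamma$ and $\Sigma$ makes the transfer kernel of an overlapping coupling smooth. With undamped finite elements, it also rules out stability for all media. Exchanging the two fields by a rotation across the overlap keeps the kernels smooth and restores the energy identity. For the resulting scheme we have proved unconditional stability, error estimates of every order with quadrature included, and frequency-independent convergence of GMRES, for discontinuous wave speed and density.

Some questions remain. Our results on the scheme of \cite{DG} assume Galerkin boundary elements, and do not cover the Nystr\"om method used in the experiments there. Theorem~\ref{th:gmres} concerns the new coupled equation, and does not remove the polynomial factors from the contraction estimate in \cite{DG}. We have not implemented Algorithm~1, and the parameters in Corollary~\ref{cor:thin} were chosen for the asymptotics only. Their practical choice, and fast summation methods for $\K_{\rm E}(s)$ that preserve the energy identity, are left for future work.

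\end{document}
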